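\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Op}{O_{\prec}}
\newcommand{\ps}{\phi^{\sharp}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{Fluctuations around state evolution for Wigner matrices:\\ a universal variance and a non-universal mean}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
State evolution is the law of large numbers for approximate message passing, and for other first order methods, run on an $N\times N$ Wigner matrix. It depends only on the variance of the entries. We prove the corresponding central limit theorem for non-Gaussian entries, smooth nonlinearities and any fixed number of steps. At the scale $N^{-1/2}$, the variance of an empirical average of the iterates is universal, but its mean is not: it is shifted by a multiple of the third moment of the entries. Both quantities are explicit. The shift is the cubic response of two copies of state evolution coupled through one bond. The error for smooth test functions is $O(N^{-1/2+\delta})$. The limit theorem extends to spiked and rectangular matrices and to algorithms with empirically computed parameters.\\

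\noindent{\it Key words:} Wigner matrices; approximate message passing; state evolution; central limit theorem; non-universality; cavity method.\\

\noindent Mathematics Subject Classification 2020: 60B20, 60F05, 68W40, 82C44.
\end{abstract}

\section{Introduction}
The following notation is used throughout.
\begin{itemize}
\item $\|\cdot\|$ is the Euclidean norm of a vector or the operator norm of a matrix, $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm, and $x\circ y$ is the entrywise product of two vectors.
\item $\Pc$ is the class of smooth functions on a Euclidean space which have at most polynomial growth, together with each of their derivatives.
\item Given $z^1,\dots,z^T\in\R^N$ and $a_1,\dots,a_N\in\R^d$, we put $z_i=(z_i^1,\dots,z_i^T)$. For $\phi:\R^T\times\R^d\to\R$, we put $\langle\phi\rangle=\frac1N\sum_i\phi(z_i,a_i)$. The symbols $\partial_t$ and $\nabla$ refer to the variable in $\R^T$.
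\item $E^{ij}$ is the matrix with ones at $(i,j)$ and $(j,i)$ and zeros elsewhere. For a function of a symmetric matrix, $\partial_{ij}$ is the derivative in the direction $E^{ij}$.
\item We write $Y\prec N^{-\alpha}$, or $Y=\Op(N^{-\alpha})$, if $\|Y\|_{L^p}\le C_{p,\delta}N^{\delta-\alpha}$ for all $p<\infty$ and $\delta>0$, uniformly in the indices on which $Y$ depends. Such bounds can be multiplied, and they are preserved by maxima over polynomially many indices.
\end{itemize}

\subsection{Approximate message passing}
Many algorithms in high dimensional statistics and spin glass theory alternate between multiplication by a random matrix and an entrywise nonlinear map. We study them under the following assumptions.

\medskip\noindent
{\bf (W)} $W=N^{-1/2}(X_{ij})$ is an $N\times N$ real symmetric matrix. The variables $(X_{ij})_{i\le j}$ are independent and centered, and $\|X_{ij}\|_{L^p}\le C_p$ for every $p<\infty$. For $i\ne j$,
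$$\E X_{ij}^2=1,\qquad \E X_{ij}^3=\kappa .$$

\noindent
{\bf (A)} $\pi$ is a probability measure on $\R^d$ with finite moments of all orders. The data $a_1,\dots,a_N\in{\rm supp}\,\pi$ are independent of $W$ and satisfy $\|a_i\|\prec1$. For every $g\in\Pc$,
$$\frac1N\sum_i g(a_i)-\int g\,d\pi\prec N^{-1/2}.$$

\noindent
{\bf (F)} $T$ is fixed, and $f=(f_1,\dots,f_T)$, where $f_t\in\Pc$ is a function of $(z,a)\in\R^T\times\R^d$ that depends on $z$ only through its first $t-1$ coordinates.

\medskip
The data contain the initialization, the signal and any side information. They may be deterministic, and {\bf (A)} holds if they are i.i.d.\ with law $\pi$.

The {\it state evolution} of $f$ is the pair $(Z,a)$, where $a\sim\pi$ and $Z\sim N(0,\Sigma)$ are independent and $\Sigma$ is defined recursively by the first of the relations
\begin{equation}\label{SE}
\Sigma_{st}=\E[f_sf_t],\qquad b_{ts}=\E[\partial_sf_t].
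\end{equation}
Functions without arguments inside an expectation are evaluated at $(Z,a)$. The matrix $B=(b_{ts})$ of Onsager coefficients is strictly lower triangular. {\it Approximate message passing} (AMP) is the iteration
\begin{equation}\label{AMP}
u_i^t=f_t(z_i,a_i),\qquad z^t=Wu^t-\sum_{s<t}b_{ts}u^s,\qquad 1\le t\le T .
\end{equation}
If we set
$$y(z,a)=z+Bf(z,a),$$
then $(Wu^t)_i=y_t(z_i,a_i)$. As observed in \cite{CMW}, every {\it first order method}
\begin{equation}\label{GFOM}
y^t=Wg_t(y^1,\dots,y^{t-1},a),\qquad g_t\in\Pc\ \text{ acting entrywise},
\end{equation}
is an AMP in other variables. It suffices to define recursively $f_t(z,a)=g_t(y_1(z,a),\dots,y_{t-1}(z,a),a)$.

The iteration \eqref{AMP} goes back to Bolthausen \cite{Bol} and to Donoho, Maleki and Montanari \cite{DMM}. Its law of large numbers was proved for Gaussian matrices in \cite{Bol,BM}. It was extended to non-Gaussian entries in \cite{BLM} for polynomial nonlinearities, in \cite{CL} for Lipschitz ones, and in \cite{GY} for the class $\Pc$. In our setting it reads as follows.

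\begin{theorem}[State evolution]\label{LLN}
For every $\phi\in\Pc$, $\langle\phi\rangle$ converges in probability to $\E\phi$.
\end{theorem}

Entrywise versions of this universality appear in \cite{Han}, weaker tail assumptions in \cite{DK}, and other ensembles in \cite{WZF,GJKP}. Leave-one-out and cavity proofs are given in \cite{BHX,DGPZ}.

\subsection{Fluctuations}
Our subject is the next order, that is, the law of
$$F_N(\phi)=\sqrt N\big(\langle\phi\rangle-\E\phi\big).$$
This variable describes, for instance, how the error or the overlap reached by an algorithm deviates from its predicted value.

For Gaussian matrices, concentration and coupling bounds are proved in \cite{RV,Ree}. Recently Wen, Bietti, Ghosh, Misiakiewicz and Wu \cite[Theorem 2]{WBGMW} obtained a central limit theorem for a class of tensor programs. These arguments condition on the earlier matrix--vector products, and so they rely on Gaussian entries. For other entries, comparison with the Gaussian case as in \cite{CL,GY} leaves an error which is at best of order $N^{-1/2}$. This is the size of the fluctuations themselves. To our knowledge, the limit law of $F_N(\phi)$ for non-Gaussian matrices, and the question of its universality, have remained open.

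The linear case is understood. There one deals with quadratic forms in functions of $W$, which also govern the outliers of deformed Wigner matrices. For a localized deformation, the fluctuations of an outlier \cite{CDF} and of its eigenvector \cite{CD} depend on the whole law of the entries. For a delocalized one, the outlier has Gaussian fluctuations with a mean that involves the third moment \cite{KY,RS}. We show that this last behavior extends to all smooth nonlinear iterations, and we identify the limit.

\subsection{Main results}
We begin with the order of magnitude. The following bound is close to estimates in \cite{GY}. We include a proof because we need it uniformly in $W$ and for possibly singular $\Sigma$.

\begin{theorem}\label{rate}
Assume {\bf (W)}, {\bf (A)} and {\bf (F)}. Then $F_N(\phi)\prec1$ for every $\phi\in\Pc$. The constants depend on $W$ only through $(C_p)_p$.
\end{theorem}

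To describe the limit we assume that $\Sigma$ is invertible. This loses no generality, since a singular $\Sigma$ comes from redundant steps, which can be deleted (Lemma \ref{redundant}).

The first ingredient is a corrected observable. Given $\phi\in\Pc$, there are a unique antisymmetric matrix $K$ and a unique symmetric matrix $M$, both $T\times T$, such that
\begin{equation}\label{sharp}
\ps=\phi+f^{\top}Ky+\tfrac12f^{\top}Mf
\end{equation}
satisfies
\begin{equation}\label{cond}
\E[\nabla^2\ps]=M,\qquad \E[f_s\,\partial_t\ps]=0\quad\text{for } s<t
\end{equation}
(Lemma \ref{unique}). The map $\phi\mapsto\ps$ is linear. We put $c_t(\phi)=\E[f_t\,\partial_t\ps]$.

The second ingredient is a system of two sites. For points $(z,a)$, $(z',a')$ and $\eps\in\R$, the equations
\begin{equation}\label{pair}
\zeta=z+\eps f(\zeta',a'),\qquad \zeta'=z'+\eps f(\zeta,a)
\end{equation}
are triangular, so they have a unique solution. It belongs to $\Pc$ as a function of all the variables. We write $\Pi_\eps((z,a),(z',a'))=((\zeta,a),(\zeta',a'))$. Let $\zeta^\eps$ be the value of $\zeta$ when the two points are independent copies $(Z,a)$ and $(Z',a')$ of the state evolution. Define
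\begin{equation}\label{beta}
\beta(\phi)=\frac16\,\frac{d^3}{d\eps^3}\Big|_{\eps=0}\E\,\ps(\zeta^\eps,a),
\qquad
\sigma^2(\phi)=\E\Var(\ps\,|\,a)+\sum_{t=1}^Tc_t(\phi)^2 .
\end{equation}
Let $J=(\partial_sf_t)_{t,s}$, and let a prime indicate evaluation at $(Z',a')$. Expanding \eqref{pair} gives
$$\beta(\phi)=\E\Big[\nabla\ps\cdot\big(J'Jf'+\tfrac12(\nabla^2f)'[f,f]\big)+\nabla^2\ps[f',J'f]+\tfrac16\nabla^3\ps[f',f',f']\Big].$$
Finally, with $\bar\phi(a)=\E[\ps\,|\,a]$, the contribution of the data is
$$\rho_N(\phi)=\frac1{\sqrt N}\sum_{i=1}^N\Big(\bar\phi(a_i)-\int\bar\phi\,d\pi\Big).$$

\begin{theorem}\label{main}
Assume {\bf (W)}, {\bf (A)} and {\bf (F)}, with $\Sigma$ invertible. Let $\mathcal N$ be a standard Gaussian variable independent of the data. For all $\phi\in\Pc$, all $H:\R\to\R$ in $\Pc$ and all $\delta>0$,
$$\E H\big(F_N(\phi)\big)=\E H\big(\rho_N(\phi)+\kappa\beta(\phi)+\sigma(\phi)\mathcal N\big)+O(N^{-1/2+\delta}).$$
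\end{theorem}

The classical central limit theorem for $\rho_N$ and linearity in $\phi$ give the following consequence.

\begin{corollary}\label{iid}
If moreover the $a_i$ are i.i.d.\ with law $\pi$, then
$$F_N(\phi)\longrightarrow N\Big(\kappa\beta(\phi),\ \Var\ps+\sum_tc_t(\phi)^2\Big)$$
in law and in the sense of moments. Any finite family of observables has a jointly Gaussian limit. Furthermore,
$$\E\langle\phi\rangle=\E\phi+\frac{\kappa\beta(\phi)}{\sqrt N}+O(N^{-1+\delta}).$$
\end{corollary}

\begin{remark}\rm
For $T=1$, $f_1=1$ and $\phi(z)=z^3$ we have $\beta(\phi)=1$. Hence the fluctuations of all smooth algorithms agree with those of the Gaussian case if and only if $\kappa=0$.

For an example in which the correction \eqref{sharp} matters, take $\langle\phi\rangle=\frac1N\|Wg(W{\bf 1})\|^2$, with $g\in\Pc$ nonconstant. Then $f=(1,g(z_1))$ and $\phi=(z_2+b)^2$, where $b=\E g^{(1)}$ and $g$ is evaluated at a standard Gaussian variable. Up to a constant, $\ps=z_2^2+2bz_1g(z_1)+g(z_1)^2$, and
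$$\beta(\phi)=\E(g^2)^{(1)}+\tfrac16\E(g^2)^{(3)}+b\,\E g^{(2)}+\tfrac b3\,\E g^{(4)} .$$
\end{remark}

\begin{remark}\rm
Suppose that a $\pi$-preserving map $a\mapsto a^*$ satisfies $f(-z,a^*)=-f(z,a)$. Replacing $(\eps,Z',a')$ by $(-\eps,-Z',a'^*)$ does not change $\zeta^\eps$. Thus $\E\ps(\zeta^\eps,a)$ is even in $\eps$, and $\beta=0$. Sign-symmetric algorithms therefore have universal fluctuations for every $\kappa$.
\end{remark}

Algorithms often reuse empirical averages as parameters. To cover this, let the functions $g_t$ in \eqref{GFOM} and observables $\psi_1,\dots,\psi_q$ depend on a further variable $\theta\in\R^q$, and belong to $\Pc$ jointly in all variables. Run the method with $\theta$ frozen and set
$$m_{N,k}(\theta)=\frac1N\sum_i\psi_k(y_i(\theta),a_i,\theta).$$
We assume that $m_{N,k}$ depends only on $\theta_1,\dots,\theta_{k-1}$, as happens when each parameter is computed before it is used. The adaptive algorithm produces the unique solution $\hat\theta$ of $\hat\theta=m_N(\hat\theta)$. Its final outputs may be included among the coordinates of $\hat\theta$. By Theorem \ref{rate}, $m_N(\theta)$ has a deterministic limit $m(\theta)$ with the same triangular structure. Let $\theta^*$ solve $\theta^*=m(\theta^*)$.

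\begin{theorem}\label{adaptive}
Assume {\bf (W)} and {\bf (A)}. The Jacobian matrix of $m_N$ at $\theta^*$ converges in probability to a deterministic strictly lower triangular matrix $\mathcal J$, which does not depend on the law of $W$, and
$$\sqrt N(\hat\theta-\theta^*)=(I-\mathcal J)^{-1}\sqrt N\big(m_N(\theta^*)-\theta^*\big)+o_{\mathbb P}(1).$$
For i.i.d.\ data, $\sqrt N(\hat\theta-\theta^*)$ therefore has a Gaussian limit. Its covariance is universal, and its mean is $\kappa(I-\mathcal J)^{-1}(\beta(\psi_k))_{k\le q}$, where $\beta$ is computed for the method frozen at $\theta^*$.
\end{theorem}

This includes AMP with empirical Onsager coefficients. It includes spiked matrices $W+\frac\lambda Nvv^\top$, by putting $v_i$ in $a_i$ and the overlaps $\frac1Nv\cdot u^t$ in $\theta$. A rectangular matrix is treated as an off-diagonal block of $W$, with a coordinate of $a_i$ recording whether $i$ is a row or a column index. Assumption {\bf (A)} then asks the proportion of rows to be within $O(N^{-1/2+\delta})$ of its limit. We do not treat nonsmooth nonlinearities, or a number of steps growing with $N$.

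The proof interpolates between $W$ and a Gaussian matrix. The only term that survives is the average over $i<j$ of the third derivatives $\partial_{ij}^3(N\langle\phi\rangle)$, and the main task is to compute it. We express the first derivative through an adjoint iteration. Conditions \eqref{cond} make this adjoint a continuation of the original AMP. We then remove the rows $i$ and $j$, and reduce the effect of the rest of the matrix on these two sites to random quadratic forms. This is a nonlinear counterpart of the Schur complement reduction of a fixed block used in \cite{CDF,CD}, and a version of the cavity arguments of \cite{BHX,DGPZ}. The traces of the quadratic forms cancel the Onsager terms, and what remains is the system \eqref{pair}.

Section \ref{prelim} contains the algebraic lemmas, the basic estimates and the Gaussian case. Theorem \ref{rate} is proved in Section \ref{secrate}, and Theorems \ref{main} and \ref{adaptive} in Section \ref{secmain}. Three standard inequalities are recalled in the Appendix.

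\section{Preliminaries}\label{prelim}
\subsection{Algebraic reductions}

\begin{lemma}\label{redundant}
If $\Sigma$ is singular, there are an index $t$ and constants $\alpha_s$ such that $z^t=\sum_{s<t}\alpha_sz^s$ and $Z_t=\sum_{s<t}\alpha_sZ_s$. The other iterates form an AMP of length $T-1$ with state evolution $((Z_s)_{s\neq t},a)$.
\end{lemma}
\begin{proof}
Let $t$ be the size of the first singular leading block of $\Sigma$. Then $f_t=\sum_{s<t}\alpha_sf_s$ almost surely, for some $\alpha_s$, and \eqref{SE} gives the relation for $Z_t$. Since $(Z_1,\dots,Z_{t-1})$ has full support, the identity for $f_t$ holds for all $z$ and all $a\in{\rm supp}\,\pi$. Hence $u^t=\sum_s\alpha_su^s$ and $b_{tr}=\sum_s\alpha_sb_{sr}$, which gives the relation for $z^t$.

Substitute this relation in the functions $f_r$, $r>t$. For $s<t$, the Onsager coefficient $b_{rs}$ becomes $b_{rs}+\alpha_sb_{rt}$. The sum in \eqref{AMP} is therefore unchanged.
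\end{proof}

\begin{lemma}\label{unique}
If $\Sigma$ is invertible, then \eqref{sharp}--\eqref{cond} has a unique solution $(K,M)$.
\end{lemma}
\begin{proof}
The system is linear, with $T^2$ equations and $T^2$ unknowns. Suppose that it has a nonzero solution for $\phi=0$. Let $t$ be the last index for which the $t$-th row of $K$ or of $M$ is nonzero. Then $\partial_t\ps=\sum_{r<t}K_{rt}f_r$. The second condition in \eqref{cond} gives $\sum_{r<t}\Sigma_{sr}K_{rt}=0$ for all $s<t$, so the $t$-th row of $K$ vanishes. Thus $\partial_t\ps=0$. By the first condition the $t$-th row of $M$ vanishes too, a contradiction.
\end{proof}

For antisymmetric $K$, and for every symmetric matrix in place of $W$,
\begin{equation}\label{gauge}
\langle f^\top Ky\rangle=\frac1N\sum_{s,t}K_{st}\,u^s\cdot Wu^t=0,\qquad \E[f^\top Ky]=0 .
\end{equation}
For the second identity, Gaussian integration by parts gives $\E[fZ^\top]=B\Sigma$, so that $\E[fy^\top]=B\Sigma+\Sigma B^\top$ is symmetric.

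\subsection{Stability and delocalization}
In this subsection and the next, the $b_{ts}$, $s<t$, are {\it arbitrary} constants. For a symmetric matrix $V$ and a field $h=(h^1,\dots,h^T)\in(\R^N)^T$, define $z^t(V,h)$ and $u^t(V,h)$ by
\begin{equation}\label{field}
u_i^t=f_t(z_i,a_i),\qquad z^t=Vu^t-\sum_{s<t}b_{ts}u^s+h^t .
\end{equation}
Note that $u^t$ depends only on $h^1,\dots,h^{t-1}$. A change of matrix can be written as a field: by induction on $t$,
\begin{equation}\label{change}
z(V,0)=z(V',h)\qquad\text{for } h^t=(V-V')u^t(V,0).
\end{equation}

\begin{lemma}\label{stab}
Let $\Lambda=2+\|V\|+\max_l\|a_l\|+\max_{s<t}\|z^s(V,0)\|_\infty$. Consider the map
$$(\eps,h)\mapsto (u^t,z^t)(V+\eps E^{ij},h)-(u^t,z^t)(V,0).$$
For every $m\ge0$, its derivative of order $m$, as a multilinear map between Euclidean spaces, has norm at most $(\Lambda+|\eps|+\|h\|)^{C}$. Here $C$ depends only on $m$, $f$ and $(b_{ts})$.
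\end{lemma}
\begin{proof}
We use induction on $t$. The claim for $s<t$ and $m=0$ bounds $\|z^s(V+\eps E^{ij},h)\|_\infty$ by a power of $\Lambda+|\eps|+\|h\|$. Such a power then bounds each derivative of $f_t$ on the segments joining the perturbed and unperturbed rows. The claim for $u^t$ follows from the mean value theorem, the chain rule and $\|x\circ y\|\le\|x\|\|y\|$. The claim for $z^t$ follows from \eqref{field} and $\|E^{ij}x\|\le2\|x\|_\infty$.
\end{proof}

Let {\bf (W$_0$)} denote {\bf (W)} without the conditions on the second and third moments. It is preserved when entries are set to zero. For $I\subset\{1,\dots,N\}$, let $W^{(I)}$ be $W$ with the rows and columns in $I$ set to zero.

\begin{lemma}\label{deloc}
Assume {\bf (W$_0$)}, and let the data be independent of $W$, with $\|a_i\|\prec1$. Then $\|z^t(W,0)\|_\infty\prec1$ for all $t$. Moreover $\|z^t(W,0)-z^t(W^{(I)},0)\|\prec1$, uniformly over $|I|\le2$.
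\end{lemma}
\begin{proof}
Recall that $\|W\|\prec1$ (Lemma \ref{forms}). Suppose that the first bound holds for $s<t$, uniformly over all matrices satisfying {\bf (W$_0$)} with the given constants.

For $s<t$, put $h^s=(W-W^{(I)})u^s(W,0)$. Its coordinates in $I$ are those of $Wu^s$, which are $\prec1$ by \eqref{field}. Its other coordinates are $\sum_{j\in I}W_{lj}u_j^s$. Hence $\|h^s\|\prec1$. By \eqref{change} and Lemma \ref{stab},
$$\|u^t(W,0)-u^t(W^{(I)},0)\|\prec1 .$$
Taking $I=\{i\}$, we obtain
$$(Wu^t)_i=\sum_lW_{il}\,u_l^t(W^{(I)},0)+\Op(1).$$
The sum is $\prec1$ by Lemma \ref{forms}, because the $i$-th row is independent of $W^{(I)}$ and the data. This closes the induction. Now $\|h^s\|\prec1$ for all $s\le T$, and Lemma \ref{stab} gives the second bound.
\end{proof}

\subsection{The adjoint iteration}
Fix $\phi\in\Pc$, and let $S(V)=\sum_i\phi(z_i(V,0),a_i)$. Let $K$ be any antisymmetric matrix and $M$ any symmetric matrix, and define $\ps$ by \eqref{sharp}. For $(z,\eta,a)\in\R^T\times\R^T\times\R^d$, set
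\begin{equation}\label{P}
P_t(z,\eta,a)=\partial_t\ps(z,a)+\sum_{s>t}\eta_s\,\partial_tf_s(z,a).
\end{equation}
After running \eqref{field} with $h=0$, define, for $t=T,T-1,\dots,1$,
\begin{equation}\label{adj}
p_i^t=P_t(z_i,\eta_i,a_i),\qquad \eta^t=Vp^t-\sum_{s>t}b_{st}p^s-\sum_sM_{ts}u^s .
\end{equation}
The sequence $(z^1,\dots,z^T,\eta^T,\dots,\eta^1)$ is again an iteration of the form \eqref{field}. It has length $2T$ and nonlinearities $(f_1,\dots,f_T,P_T,\dots,P_1)$. We call it the {\it extended iteration}. Write $x_i=(z_i,\eta_i,a_i)$ and
$$\Psi(x,x')=P(x)\cdot f(x')+P(x')\cdot f(x).$$

\begin{lemma}\label{grad}
We have $\partial_{ij}S=\Psi(x_i,x_j)$ for $i\ne j$, and $\partial_{ii}S=\frac12\Psi(x_i,x_i)$. Under the assumptions of Lemma \ref{deloc}, there is a variable $\Lambda\prec1$ such that, for all $m\ge1$, $i$, $j$ and $\eps\in\R$,
\begin{equation}\label{derS}
|\partial_{ij}^mS(W+\eps E^{ij})|\le(\Lambda+|\eps|)^{C(m)} .
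\end{equation}
\end{lemma}
\begin{proof}
Denote $\partial_{ij}$ by a dot. Then $\dot z^t=E^{ij}u^t+V\dot u^t-\sum_{s<t}b_{ts}\dot u^s$. Take the scalar product with $p^t$, sum over $t$, and use \eqref{adj}:
$$\sum_tp^t\cdot\dot z^t=\sum_tp^t\cdot E^{ij}u^t+\sum_t\Big(\eta^t+\sum_sM_{ts}u^s\Big)\cdot\dot u^t .$$
By \eqref{P}, the chain rule and the first identity in \eqref{gauge}, the left side equals $\dot S$ plus the last sum. So $\dot S=\sum_tp^t\cdot E^{ij}u^t$, as claimed. The bound \eqref{derS} follows from Lemmas \ref{stab} and \ref{deloc}, applied to the extended iteration.
\end{proof}

\subsection{The Gaussian case}
We return to the coefficients \eqref{SE}. A GOE matrix has Gaussian entries, with variance $1/N$ off the diagonal and $2/N$ on it. We use Bolthausen's conditioning \cite{Bol}, in an exact form similar to those of \cite{Lu,Ree}. Asymptotic normality in this case is in line with \cite{WBGMW}; we need the explicit expansion below.

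\begin{proposition}\label{gauss}
Let $W$ be a GOE matrix. Then the conclusions of Theorems \ref{rate} and \ref{main} hold, with $\kappa=0$.
\end{proposition}
\begin{proof}
By Lemma \ref{redundant} we may assume that $\Sigma$ is invertible. (If no step remains, Theorem \ref{rate} is assumption {\bf (A)}.) Write $\Sigma=LL^\top$ with $L$ lower triangular and with positive diagonal.

{\it Step 1: an exact representation.} Use the scalar product $(v,w)=\frac1Nv\cdot w$. Let $e^1,\dots,e^T$ be obtained from $u^1,\dots,u^T$ by Gram--Schmidt orthonormalization, with a fixed measurable rule when there is a linear dependence. Thus $u_i=\hat Le_i$, where $\hat L$ is lower triangular with nonnegative diagonal and $\hat L\hat L^\top=\hat\Sigma:=\langle ff^\top\rangle$.

Condition on the data and on $We^1,\dots,We^{t-1}$. These determine $e^t$. Let $\mathsf P$ be the projection orthogonal to $e^1,\dots,e^{t-1}$. By orthogonal invariance and induction, $\mathsf PW\mathsf P$ has the conditional law of $\mathsf P\tilde W\mathsf P$, with $\tilde W$ an independent GOE matrix. Also $\tilde We^t$ has the law of $g^t+N^{-1/2}\xi_te^t$, where $g^t\sim N(0,I_N)$ and $\xi_t\sim N(0,1)$ are independent. Finally,
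$$We^t=\mathsf PW\mathsf Pe^t+\sum_{s<t}(e^t,We^s)e^s .$$
Hence, without changing the joint law of the iterates and the data, we may assume that
$$We^t=g^t+\sum_{s\le t}D_{ts}e^s,\qquad D_{ts}=(e^t,g^s)-(e^s,g^t)\ \ (s<t),\qquad D_{tt}=\frac{\xi_t}{\sqrt N},$$
where all the $g^t$ and $\xi_t$ are independent of each other and of the data. Put $D_{ts}=0$ for $s>t$. In terms of rows,
\begin{equation}\label{rows}
z_i=\hat Lg_i+\hat LDe_i-Bu_i .
\end{equation}
The vectors $Z_i=Lg_i$ are i.i.d.\ with law $N(0,\Sigma)$. Rosenthal's inequality, applied conditionally on the data, and {\bf (A)} give
\begin{equation}\label{iidLLN}
\frac1N\sum_i\psi(Z_i,a_i)=\E\psi+\Op(N^{-1/2}),\qquad\psi\in\Pc .
\end{equation}

{\it Step 2: $z_i-Z_i\prec N^{-1/2}$.} Suppose that this holds for the coordinates $s<t$. In this paragraph, vectors and matrices are restricted to their first $t$ coordinates. By \eqref{iidLLN}, $\hat\Sigma-\Sigma\prec N^{-1/2}$. The event $\Omega_t$ that $\|\hat\Sigma-\Sigma\|$ is at most half the least eigenvalue of $\Sigma$ has probability $1-O(N^{-k})$ for every $k$. All the quantities in \eqref{rows} are $\prec N^C$ by Lemma \ref{deloc}, so it suffices to work on $\Omega_t$. There the Cholesky factorization is smooth. Hence
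$$\hat L-L\prec N^{-1/2},\qquad e_i-L^{-1}f(Z_i,a_i)\prec N^{-1/2}.$$
By \eqref{iidLLN} and $\E[fZ^\top]=B\Sigma$, the matrix $((e^r,g^s))_{r,s}$ equals $L^{-1}BL+\Op(N^{-1/2})$. Since $L^{-1}BL$ is strictly lower triangular,
$$D=L^{-1}BL+\Op(N^{-1/2}).$$
Inserting these estimates in \eqref{rows} gives $z_i^t-Z_i^t\prec N^{-1/2}$. This completes the induction. Together with \eqref{iidLLN}, it proves $F_N(\phi)\prec1$.

{\it Step 3: the expansion.} On $\Omega_T$ put $A=\hat LL^{-1}-I$ and $\tilde A=\hat LD\hat L^{-1}-B$. Set both to zero elsewhere. These matrices are lower triangular and $\prec N^{-1/2}$. Up to errors $\Op(N^{-1})$,
$$z_i=Z_i+AZ_i+\tilde Af(Z_i,a_i),\qquad A\Sigma+\Sigma A^\top=\hat\Sigma-\Sigma,\qquad \tilde A_{tt}=\frac{\xi_t}{\sqrt N}.$$
Taylor's formula and \eqref{iidLLN} give
$$\langle\ps\rangle=\frac1N\sum_i\ps(Z_i,a_i)+\sum_{s,t}A_{ts}\E[Z_s\partial_t\ps]+\sum_{s\le t}\tilde A_{ts}\E[f_s\partial_t\ps]+\Op(N^{-1}),$$
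where $Z_s$ inside the expectation is the $s$-th coordinate of $Z$. By \eqref{cond} and integration by parts, $\E[\nabla\ps Z^\top]=M\Sigma$. So the second sum is $\frac12\Tr M(\hat\Sigma-\Sigma)+\Op(N^{-1})$. By \eqref{cond} again, only the diagonal of $\tilde A$ contributes to the third sum. On the other hand, \eqref{gauge} gives
$$\langle\ps\rangle-\E\ps=\langle\phi\rangle-\E\phi+\tfrac12\Tr M(\hat\Sigma-\Sigma).$$
The two traces cancel, and we obtain
$$F_N(\phi)=\rho_N(\phi)+\frac1{\sqrt N}\sum_i\big(\ps(Z_i,a_i)-\bar\phi(a_i)\big)+\sum_tc_t(\phi)\xi_t+\Op(N^{-1/2}).$$

Given the data, the terms of the sum over $i$ are independent and centered, with conditional moments $\prec1$. Replace them one at a time by Gaussian variables with the same conditional variances. By Taylor's formula this changes $\E H(F_N(\phi))$ by $O(N^{-1/2+\delta})$. By {\bf (A)}, the resulting conditional variance is $\E\Var(\ps|a)+\Op(N^{-1/2})$. Replacing it by its limit costs another $O(N^{-1/2+\delta})$, because $\frac d{dv}\E H(x+\sqrt v\,\mathcal N)=\frac12\E H''(x+\sqrt v\,\mathcal N)$.
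\end{proof}

\section{Proof of Theorem \ref{rate}}\label{secrate}
We use interpolation and a cumulant expansion, in the manner of \cite{KKP,LP}. Let $G=N^{-1/2}(\Gamma_{ij})$ be an independent GOE matrix. For $0\le\tau\le1$, set
$$W_\tau=\sqrt\tau\,W+\sqrt{1-\tau}\,G .$$
These matrices satisfy {\bf (W)} with third moment $\tau^{3/2}\kappa$, and with constants uniform in $\tau$. Put $F(V)=N^{-1/2}(S(V)-N\E\phi)$ and $F_\tau=F(W_\tau)$. For $H\in\Pc$, put $\Phi=H\circ F$. For $0<\tau<1$,
$$\frac d{d\tau}\E H(F_\tau)=\frac1{2\sqrt N}\sum_{i\le j}\E\Big[\Big(\frac{X_{ij}}{\sqrt\tau}-\frac{\Gamma_{ij}}{\sqrt{1-\tau}}\Big)\partial_{ij}\Phi(W_\tau)\Big].$$
Apply Lemma \ref{cumul} to each $X_{ij}$ and each $\Gamma_{ij}$, conditionally on the other variables. Off the diagonal, the terms containing $\partial_{ij}^2\Phi$ cancel. We obtain
\begin{equation}\label{interp}
\frac d{d\tau}\E H(F_\tau)=\frac{\kappa\sqrt\tau}{4N^{3/2}}\sum_{i<j}\E\,\partial_{ij}^3\Phi(W_\tau)+O\Big(\max_{i<j}\E\Phi^*_{4,ij}+\max_i\E\Phi^*_{2,ii}\Big),
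\end{equation}
where, with $\omega_{ij}=1+|X_{ij}|+|\Gamma_{ij}|$,
$$\Phi^*_{m,ij}=\omega_{ij}^4\sup_{|\eps|\le\omega_{ij}}|\partial_{ij}^m\Phi(W_\tau+\eps E^{ij})| .$$

Take $H(x)=x^{2n}$. Each term of $\partial_{ij}^m\Phi$ contains at least one derivative of $F$. By \eqref{derS}, used with $K=M=0$,
$$\Phi^*_{m,ij}\le Y(1+|F_\tau|)^{2n-1}\qquad(1\le m\le4)$$
for a variable $Y\prec N^{-1/2}$. Let $\mu(\tau)=1+\E F_\tau^{2n}$. By \eqref{interp} and H\"older's inequality,
$$|\mu'(\tau)|\le CN^\delta\mu(\tau)^{1-1/(2n)} .$$
Hence $\mu(1)^{1/(2n)}\le\mu(0)^{1/(2n)}+CN^\delta$. Proposition \ref{gauss} bounds $\mu(0)^{1/(2n)}$ by $CN^\delta$. Since $n$ and $\delta$ are arbitrary, the theorem follows.\qed

\section{Proofs of Theorems \ref{main} and \ref{adaptive}}\label{secmain}
All estimates in this section depend on $W$ only through the constants in {\bf (W)}.

\subsection{Reduction of a block to quadratic forms}
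In this subsection \eqref{AMP} is any AMP, and $\Sigma$ may be singular. For a random function $Y$ of a finite dimensional variable $v$, we write $Y=O^*(N^{-1/2})$ if $\sup_v(1+\|v\|)^{-C}\|Y(v)\|\prec N^{-1/2}$ for some constant $C$.

\begin{proposition}\label{cavity}
Let $|I|\le2$, and let $k=(k^1,\dots,k^T)$ range over the fields supported on $I$. Uniformly in $I$ and $i\in I$,
$$z_i^t(W,k)=z_i^t(W,0)+k_i^t+O^*(N^{-1/2}),\qquad1\le t\le T .$$
\end{proposition}
\begin{proof}
For $j\in I$, let $w_j$ be the $j$-th column of $W$ with its coordinates in $I$ set to zero. These vectors are independent of each other, of $W^{(I)}$ and of the data. Let $Q^{ts}(V)$ and $R^{ts}(V)$ be the $N\times N$ Jacobian matrices $\partial z^t/\partial h^s$ and $\partial u^t/\partial h^s$ at $(V,0)$. With $\Delta_{tr}={\rm diag}(\partial_rf_t(z_l,a_l))_l$, they satisfy
\begin{equation}\label{jac}
R^{ts}=\sum_{r<t}\Delta_{tr}Q^{rs},\qquad Q^{ts}=\delta_{ts}I_N+VR^{ts}-\sum_{r<t}b_{tr}R^{rs}.
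\end{equation}
For $V=W$ and $V=W^{(I)}$ their norms are $\prec1$. Also $R^{ts}=0$ for $s\ge t$.

{\it Step 1: linearization outside the block.} For $v=(v_j^s)_{j\in I,\,s\le T}$, put $h^s(v)=\sum_{j\in I}v_j^sw_j$. We claim that
\begin{equation}\label{lin}
u^t(W^{(I)},h(v))=u^t(W^{(I)},0)+\sum_{s<t}R^{ts}(W^{(I)})h^s(v)+O^*(N^{-1/2}),
\end{equation}
with the error measured in Euclidean norm.

Let $\ell^t=\sum_sQ^{ts}(W^{(I)})h^s(v)$. The rows of $Q^{ts}(W^{(I)})$ have norm $\prec1$ and are independent of $w_j$. By Lemma \ref{forms}, $\|\ell^t\|_\infty=O^*(N^{-1/2})$. Therefore
$$\|\ell^t\circ\ell^t\|\le\sqrt N\|\ell^t\|_\infty^2=O^*(N^{-1/2}).$$
Let $d^t$ be the error in \eqref{lin}, and let $\tilde d^t=z^t(W^{(I)},h(v))-z^t(W^{(I)},0)-\ell^t$. By Taylor's formula for $f_t$ and Lemmas \ref{stab} and \ref{deloc}, there is $\Lambda\prec1$ such that
$$\|d^t\|\le(\Lambda+\|v\|)^C\sum_{r<t}\big(\|\tilde d^r\|+\|\ell^r\circ\ell^r\|\big).$$
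Moreover $\tilde d^t=W^{(I)}d^t-\sum_{r<t}b_{tr}d^r$. Now \eqref{lin} follows by induction on $t$.

{\it Step 2: the equations on the block.} Choose $v_j^s=u_j^s(W,k)$. This choice depends on $W$, which is allowed because \eqref{lin} is uniform in $v$. By Lemma \ref{stab}, $\|v\|\le(\Lambda+\|k\|)^C$ with $\Lambda\prec1$.

Outside $I$, the iterations with parameters $(W,k)$ and $(W^{(I)},h(v))$ obey the same equations, so they coincide there. Hence, for $i\in I$,
$$z_i^t(W,k)=k_i^t+w_i\cdot u^t(W^{(I)},h(v))+\sum_{j\in I}W_{ij}v_j^t-\sum_{s<t}b_{ts}v_i^s .$$
We have $W_{ij}\prec N^{-1/2}$ and $\|w_i\|\prec1$. By Lemma \ref{forms},
$$w_i^\top R^{ts}(W^{(I)})w_j=\frac{\delta_{ij}}N\Tr R^{ts}(W^{(I)})+\Op(N^{-1/2}).$$
Inserting \eqref{lin}, we obtain
\begin{equation}\label{block}
z_i^t(W,k)=k_i^t+w_i\cdot u^t(W^{(I)},0)+\sum_{s<t}\Big(\frac1N\Tr R^{ts}(W^{(I)})-b_{ts}\Big)v_i^s+O^*(N^{-1/2}).
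\end{equation}

{\it Step 3: the traces.} We now prove the proposition by induction on $t$. It holds exactly for $t=1$. Assume it for all $r<t$. Apply it with $I=\{l\}$ and with a field whose only nonzero coordinate is $k_l^s$. Lemmas \ref{stab} and \ref{LK} allow us to differentiate the estimate, and we get
$$Q^{rs}(W)_{ll}=\delta_{rs}+\Op(N^{-1/2}),\qquad r<t .$$
By \eqref{jac} and Theorem \ref{rate}, for $s<t$,
$$\frac1N\Tr R^{ts}(W)=\langle\partial_sf_t\rangle+\Op(N^{-1/2})=b_{ts}+\Op(N^{-1/2}).$$

By \eqref{jac}, $R^{ts}(V)$ is a fixed polynomial in $V$ and the matrices $\Delta$. These factors have norm $\prec1$. When $W$ is replaced by $W^{(I)}$, each of them changes by $\Op(1)$ in Hilbert--Schmidt norm. For $V$ this holds because $W-W^{(I)}$ has rank at most $4$, and for $\Delta$ it follows from Lemma \ref{deloc}. Thus $\|R^{ts}(W)-R^{ts}(W^{(I)})\|_{HS}\prec1$, and the normalized traces differ by $\Op(N^{-1/2})$.

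The sum in \eqref{block} is therefore $O^*(N^{-1/2})$. Subtracting the same equation for $k=0$ completes the induction.
\end{proof}

\begin{corollary}\label{twosite}
Let $i\ne j$, and put $x_l(\eps)=(z_l(W+\eps E^{ij},0),a_l)$. For every $\psi\in\Pc$ and $n\ge0$,
$$\frac{d^n}{d\eps^n}\Big|_{\eps=0}\psi(x_i(\eps),x_j(\eps))=\frac{d^n}{d\eps^n}\Big|_{\eps=0}\psi\big(\Pi_\eps(x_i(0),x_j(0))\big)+\Op(N^{-1/2}).$$
\end{corollary}
\begin{proof}
By \eqref{change}, the perturbation acts as the field $k_i^t=\eps f_t(x_j(\eps))$, $k_j^t=\eps f_t(x_i(\eps))$. By Lemma \ref{stab}, $\sup_{|\eps|\le1}\|k\|\prec1$. Proposition \ref{cavity} shows that $(x_i(\eps),x_j(\eps))$ solves \eqref{pair} with an error whose supremum over $|\eps|\le1$ is $\prec N^{-1/2}$. Since \eqref{pair} is triangular, the distance from this pair to $\Pi_\eps(x_i(0),x_j(0))$ obeys the same bound. So does the difference of the two functions of $\eps$ in the statement. Each derivative of these functions has supremum $\prec1$ on $[-1,1]$, and Lemma \ref{LK} concludes the proof.
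\end{proof}

\subsection{State evolution of the adjoint}
From now on $\Sigma$ is invertible and $(K,M)$ solves \eqref{cond}. Let $(Z,\Xi,a)$ be the state evolution of the sequence $(f_1,\dots,f_T,P_T,\dots,P_1)$, with $\Xi_t$ corresponding to $P_t$.

\begin{lemma}\label{adjSE}
For each $t$, $\Xi_t$ is independent of $(Z_1,\dots,Z_{t-1},a)$. The constants in \eqref{adj} are the Onsager coefficients of the functions $P_t$, so the extended iteration is an AMP.
\end{lemma}
\begin{proof}
Suppose that the first claim holds for all $s>t$. For $r<t<s$, the product $f_r\,\partial_tf_s$ depends only on $(Z_1,\dots,Z_{s-1},a)$. By \eqref{P} and \eqref{cond},
$$\E[\Xi_tZ_r]=\E[P_tf_r]=\E[f_r\partial_t\ps]+\sum_{s>t}\E[\Xi_sf_r\partial_tf_s]=0 .$$
Since $(Z,\Xi)$ is Gaussian and independent of $a$, the first claim follows by downward induction. In the same way,
$$\E\frac{\partial P_t}{\partial z_r}=\E[\partial_r\partial_t\ps]+\sum_{s>t}\E[\Xi_s\partial_r\partial_tf_s]=M_{tr},\qquad
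\E\frac{\partial P_t}{\partial\eta_s}=\E[\partial_tf_s]=b_{st}.$$
These are the constants in \eqref{adj}.
\end{proof}

Let $\tilde\Pi_\eps$ be the map \eqref{pair} associated with the extended iteration. Let $x=(Z,\Xi,a)$ and $x'=(Z',\Xi',a')$ be independent copies of its state evolution.

\begin{lemma}\label{potential}
For all $\eps$, $\ \E\Psi(\tilde\Pi_\eps(x,x'))=2\frac d{d\eps}\E\ps(\zeta^\eps,a)$.
\end{lemma}
\begin{proof}
Write $\tilde\Pi_\eps(x,x')=((\zeta,\chi,a),(\zeta',\chi',a'))$, so that $\zeta=\zeta^\eps$. In this proof $f$, $J$, $P$ and $\ps$ are evaluated at the first of these two points, and primed functions at the second. Then
$$\zeta=Z+\eps f',\quad \zeta'=Z'+\eps f,\quad \chi=\Xi+\eps P',\quad \chi'=\Xi'+\eps P,\quad P=\nabla\ps+J^\top\chi .$$
Consider
$$\Theta(\eps)=\ps+\Xi\cdot f+(\ps)'+\Xi'\cdot f' .$$
Denote the derivative in $\eps$ by a dot. Since $\nabla\ps+J^\top\Xi=P-\eps J^\top P'$, and likewise at the second point,
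\begin{align*}
\dot\Theta&=(P-\eps J^\top P')\cdot\dot\zeta+(P'-\eps J'^\top P)\cdot\dot\zeta'\\
&=P\cdot(\dot\zeta-\eps J'\dot\zeta')+P'\cdot(\dot\zeta'-\eps J\dot\zeta)=P\cdot f'+P'\cdot f .
\end{align*}
Thus $\dot\Theta=\Psi(\tilde\Pi_\eps(x,x'))$.

The variable $f_t(\zeta,a)$ is a function of $(Z_1,\dots,Z_{t-1},a)$ and $x'$. By Lemma \ref{adjSE}, $\E[\Xi_tf_t(\zeta,a)]=0$. The same holds at the second point. By symmetry, $\E\Theta(\eps)=2\E\ps(\zeta^\eps,a)$.
\end{proof}

\subsection{The average third derivative}

\begin{proposition}\label{third}
We have
$$\frac1{N^2}\sum_{i<j}\partial_{ij}^3S(W)=6\beta(\phi)+\Op(N^{-1/2}).$$
\end{proposition}
\begin{proof}
Put $\Psi_2=\frac{d^2}{d\eps^2}\big|_{\eps=0}\Psi\circ\tilde\Pi_\eps$. By Lemma \ref{adjSE}, Corollary \ref{twosite} and Theorem \ref{rate} apply to the extended iteration. Lemma \ref{grad} and Corollary \ref{twosite} give
$$\partial_{ij}^3S(W)=\Psi_2(x_i,x_j)+\Op(N^{-1/2}),\qquad i\ne j .$$
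The function $\Psi_2$ is symmetric. Differentiating \eqref{pair} at $\eps=0$ shows that it is a finite sum of products $\psi(x)\tilde\psi(x')$ with $\psi,\tilde\psi\in\Pc$. Adding the terms $i=j$ changes the average by $\Op(N^{-1})$, and the double sum then factorizes. By Theorem \ref{rate},
$$\frac1{N^2}\sum_{i<j}\partial_{ij}^3S(W)=\frac12\E\Psi_2(x,x')+\Op(N^{-1/2}).$$
By Lemma \ref{potential} and \eqref{beta}, $\frac12\E\Psi_2(x,x')=6\beta(\phi)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We return to \eqref{interp} with a general $H\in\Pc$. By Theorem \ref{rate}, $F_\tau\prec1$ uniformly in $\tau$. Together with \eqref{derS}, this gives $\Phi^*_{m,ij}\prec N^{-1/2}$ for $1\le m\le4$, and
$$\partial_{ij}^3\Phi(W_\tau)=N^{-1/2}H'(F_\tau)\,\partial_{ij}^3S(W_\tau)+\Op(N^{-1}).$$
Indeed, every other term of the chain rule contains at least two derivatives of $F$. Proposition \ref{third}, applied to $W_\tau$, turns \eqref{interp} into
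$$\frac d{d\tau}\E H(F_\tau)=\frac32\,\kappa\beta(\phi)\sqrt\tau\ \E H'(F_\tau)+O(N^{-1/2+\delta}).$$
The error is uniform in $\tau$, and also over the translates $H(\cdot+c)$ with $c$ in a bounded set. It follows that
$$\frac d{d\tau}\,\E H\big(F_\tau+(1-\tau^{3/2})\kappa\beta(\phi)\big)=O(N^{-1/2+\delta}).$$
Integration over $[0,1]$ gives
$$\E H(F_1)=\E H\big(F_0+\kappa\beta(\phi)\big)+O(N^{-1/2+\delta}).$$
Here $F_1$ is the statistic of $W$ and $F_0$ that of the GOE matrix. Proposition \ref{gauss} completes the proof.\qed

\subsection{Proof of Theorem \ref{adaptive}}
Differentiate \eqref{GFOM} in $\theta$. For every $n$, the vectors $\partial_\theta^\alpha y^t(\theta)$ with $|\alpha|\le n$ and $t\le T$, ordered by $t$, form a longer first order method. Each $\partial_\theta^\alpha m_{N,k}(\theta)$ is an empirical average of a function in $\Pc$ along this method.

Apply Lemma \ref{deloc} with $b_{ts}=0$ and with data $(a_i,\theta)$. It gives $\partial_\theta^\alpha m_N(\theta)\prec1$, uniformly for $\|\theta-\theta^*\|\le1$. By the Sobolev embedding on this ball,
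$$\sup_{\|\theta-\theta^*\|\le1}\|\nabla_\theta^2m_N(\theta)\|\prec1 .$$
Theorem \ref{rate}, applied to the longer method at $\theta^*$, gives
$$m_N(\theta^*)=\theta^*+\Op(N^{-1/2}),\qquad \nabla_\theta m_N(\theta^*)=\mathcal J+\Op(N^{-1/2}).$$
The matrix $\mathcal J$ is given by state evolution, so it does not depend on the law of $W$. It is strictly lower triangular because $\nabla_\theta m_N$ is.

Suppose that $\hat\theta_l-\theta_l^*=o_{\mathbb P}(N^{-1/3})$ for all $l<k$. Taylor's formula for $m_{N,k}$ gives
$$\hat\theta_k-\theta_k^*=m_{N,k}(\theta^*)-\theta_k^*+\sum_{l<k}\mathcal J_{kl}(\hat\theta_l-\theta_l^*)+o_{\mathbb P}(N^{-1/2}).$$
In particular $\hat\theta_k-\theta^*_k=o_{\mathbb P}(N^{-1/3})$. By induction the last display holds for every $k$, which is the stated expansion. The limit law follows from Lemma \ref{redundant} and Corollary \ref{iid}.\qed

\section{Appendix: three standard inequalities}

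\begin{lemma}\label{forms}
Under {\bf (W$_0$)}, $\|W\|\prec1$. Let $w$ and $w'$ be independent vectors in $\R^N$ with independent centered coordinates, whose $L^p$ norms are at most $C_pN^{-1/2}$ for all $p$. For every deterministic vector $v$ and matrix $R$,
$$\|w\cdot v\|_{L^p}\le\frac{C_p'\|v\|}{\sqrt N},\qquad
\Big\|w^\top Rw-\sum_lR_{ll}\E w_l^2\Big\|_{L^p}+\|w^\top Rw'\|_{L^p}\le\frac{C_p'\|R\|_{HS}}N\le\frac{C_p'\|R\|}{\sqrt N}.$$
\end{lemma}
The first claim follows from the bound $\E\Tr W^{2n}\le C(n)N$ of the moment method. For the others, see \cite[Appendix D]{BK}. We apply them conditionally when $v$ and $R$ are independent of $(w,w')$.

\begin{lemma}\label{cumul}
Let $X$ be centered, with finite moments of all orders, and let $q\in\Pc$. Let $q_m^*$ be the supremum of $|q^{(m)}|$ between $0$ and $X$. Then $|\E Xq(X)|\le\E[X^2q_1^*]$. If $\E X^2=1$ and $\E X^3=\kappa$, then
$$\Big|\E Xq(X)-\E q'(X)-\frac\kappa2\E q''(X)\Big|\le C(1+|\kappa|)\,\E\big[(1+|X|)^4q_3^*\big].$$
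\end{lemma}
\begin{proof}
Expand $q$, $q'$ and $q''$ at $0$ by Taylor's formula.
\end{proof}

\begin{lemma}\label{LK}
Let $q$ be a random smooth function on $[-1,1]$. Suppose that $\sup|q|\prec N^{-1/2}$ and that $\sup|q^{(m)}|\prec1$ for every $m$. Then $q^{(n)}(0)\prec N^{-1/2}$ for every $n$.
\end{lemma}
\begin{proof}
Let $m>n$ and $0<r\le1$. Taylor's formula on $[-r,r]$, and the equivalence of norms on polynomials of degree less than $m$, give
$$|q^{(n)}(0)|\le C(m)\big(r^{-n}\sup|q|+r^{m-n}\sup|q^{(m)}|\big).$$
With $r=N^{-1/(2m)}$, the right side is $\prec N^{-1/2+n/(2m)}$. Since $m$ is arbitrary, the claim follows.
\end{proof}

\end{document}
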